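\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{enumerate}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\dck}{\D_{C}K}

\title[When is a complex difference body a polytope?]
{When is a complex difference body a polytope? An elementary approach}
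\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52A20; Secondary 52B11, 52B45}
\keywords{complex difference body, support function, polytope, dimension, spherical harmonic}

\begin{document}

\begin{abstract}
Abardia and Saor\'in G\'omez computed the dimension of the complex difference body $\dck$ and showed that, trivial cases aside, it is a polytope exactly when $C$ and $K$ are polytopes. We deduce both theorems from one observation on equality in the subadditivity of support functions. The argument works in all dimensions at once and uses no distributions, convolutions or mixed volumes. We also obtain the multipliers of $\D_C$, and with them the description of the pairs for which $\dck$ is a ball, by a single change of variables.
\end{abstract}

\maketitle

\section{Introduction}

Let $W=\C^m$, $m\geq1$, with the real scalar product $\langle x,y\rangle=\re\sum_j x_j\overline{y_j}$. We write $\K(W)$ for the set of convex bodies, that is, non-empty compact convex sets, in $W$. The \emph{support function} of $L\in\K(W)$ and its \emph{support set} in the direction $u\in W$ are
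\[
h(L,u)=\max_{x\in L}\langle x,u\rangle,\qquad F(L,u)=\{x\in L:\langle x,u\rangle=h(L,u)\}.
\]
Dimensions, linear hulls and orthogonal complements are taken over $\R$ unless otherwise indicated. Points and segments count as polytopes, and a segment is its own edge. For $C\in\K(\C)$, let $\Sa(C,\cdot)$ be the area measure of $C$, a finite non-negative Borel measure on the unit circle $S^1\subset\C$.

\begin{definition}
The \emph{complex difference body} $\dck$ of $K\in\K(W)$ with respect to $C\in\K(\C)$ is the convex body with support function
\begin{equation}\label{e:def}
h(\dck,u)=\int_{S^1}h(\alpha K,u)\,d\Sa(C,\alpha),\qquad u\in W.
\end{equation}
\end{definition}

A vertical segment $C$ of unit length gives the classical difference body $K-K$. Ludwig \cite{ludwig} characterized the latter as a Minkowski valuation. Abardia \cite{abardia} proved the complex counterpart: for $m\geq3$, the maps $\D_C$ are exactly the continuous, translation invariant, $\SL(W,\C)$-covariant Minkowski valuations on $\K(W)$.

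The geometry of $\dck$ was then investigated by Abardia and Saor\'in G\'omez \cite{AS}. The purpose of this note is to give simpler proofs of their main results. The first one concerns the dimension.

\begin{theorem}[\cite{AS}]\label{t:dim}
Let $K\in\K(W)$ have dimension $l$, let $E=\lin(K-K)$ and let $a=\dim_\C(E\cap iE)$. If $C\in\K(\C)$ has interior points, then
\[
\dim\dck=2(l-a).
\]
\end{theorem}

The proof in \cite{AS} puts $E$ in a normal form and uses the monotonicity of $\D_C$ to compare $K$ with segments. The second result is the more delicate one.

\begin{theorem}[\cite{AS}]\label{t:pol}
Suppose that neither $C\in\K(\C)$ nor $K\in\K(W)$ is a point. Then $\dck$ is a polytope if and only if $C$ and $K$ are polytopes.
\end{theorem}

The exclusion of points is not written in \cite{AS}, but it is necessary: if one of the two bodies is a point, then $\dck=\{0\}$ whatever the other may be.

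The original proof begins with $m=1$. There, a computation with distributions identifies the area measure of $\dck$ as a convolution, and a theorem on supports of convolutions is applied. The general case is reduced to this one by a mixed volume formula for projections onto complex lines, and is completed by the theorem that summands of polytopes are polytopes. Our proof needs none of these steps. We show directly that, for each $\alpha$ in the support of $\Sa(C,\cdot)$, the body $\alpha K$ is a polytope whose edges are parallel to edges of $\dck$. This leaves only finitely many possibilities for $\alpha$.

Two further statements of \cite{AS} describe the image of the operator. In the second, $h_K$ is the restriction of $h(K,\cdot)$ to the unit sphere, $\pi_{k,l}$ is the projection onto the spherical harmonics of bi-degree $(k,l)$, and
\begin{equation}\label{e:lambda}
\lambda_j(C)=\int_{S^1}\overline{\alpha}^{\,j}\,d\Sa(C,\alpha),\qquad j\in\Z.
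\end{equation}

\begin{corollary}[\cite{AS}]\label{c:onto}
The map $\K(\C)\times\K(W)\to\K(W)$, $(C,K)\mapsto\dck$, is neither injective nor surjective.
\end{corollary}

\begin{corollary}[\cite{AS}]\label{c:ball}
The body $\dck$ is a ball, possibly of radius zero, if and only if for every $(k,l)\neq(0,0)$ we have $\lambda_{k-l}(C)=0$ or $\pi_{k,l}h_K=0$.
\end{corollary}

Corollary \ref{c:ball} rests on the fact that $\D_C$ is a multiplier transformation. In \cite{AS} this is obtained from approximating kernels, the complex Funk--Hecke theorem and Jacobi polynomials. We replace that argument by the usual substitution which shows that an average over a group acts on a character by a scalar.

The idea behind our proofs of Theorems \ref{t:dim} and \ref{t:pol} is classical for finite Minkowski sums: the normal fan of a sum refines those of its summands \cite[Proposition 7.12]{ziegler}. We use it for the integral \eqref{e:def}. Polytopes in the image of \emph{rotation equivariant} operators were studied earlier by Schneider \cite[Satz 3]{schneider74}, whose planar result is closely related to the case $m=1$ of Theorem \ref{t:pol}, by Schuster \cite[Theorem 5.3]{schuster}, and by Schneider and Schuster \cite{SS}. The last paper also works with the defect in the subadditivity of support functions and with coverings of normal cones. We use no result from these three papers or from \cite{AS}.

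In Section \ref{s:add} we prove Theorems \ref{t:dim} and \ref{t:pol}. Section \ref{s:mult}, which is independent of it, contains the computation of the multipliers. The two corollaries are derived in Section \ref{s:image}.

\section{Additivity properties of the support function of $\dck$}\label{s:add}

Throughout, we put $A=\supp\Sa(C,\cdot)\subset S^1$. We need the following basic facts on planar area measures (see \cite[Chapters 4 and 8]{schneider}). The set $A$ is empty if $C$ is a point, is a pair of antipodal points of equal mass if $C$ is a segment, and spans $\C$ over $\R$ if $C$ has interior points. It is finite if and only if $C$ is a polytope. Finally,
\begin{equation}\label{e:bary}
\int_{S^1}\alpha\,d\Sa(C,\alpha)=0,
\end{equation}
so that $\dck$ does not change when $K$ is translated.

For $L\in\K(W)$ and $u,v\in W$, consider the defect
\[
\delta(L;u,v)=h(L,u)+h(L,v)-h(L,u+v).
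\]
For any $x\in F(L,u+v)$, it is the sum of the two non-negative numbers $h(L,u)-\langle x,u\rangle$ and $h(L,v)-\langle x,v\rangle$. Hence $\delta\geq0$, and
\begin{equation}\label{e:face}
\delta(L;u,v)=0\quad\Longrightarrow\quad F(L,u+v)\subset F(L,v).
\end{equation}

\begin{lemma}\label{l:key}
We have $\delta(\dck;u,v)=0$ if and only if $\delta(\alpha K;u,v)=0$ for all $\alpha\in A$.
\end{lemma}

\begin{proof}
By \eqref{e:def}, $\delta(\dck;u,v)$ is the integral of the continuous non-negative function $\alpha\mapsto\delta(\alpha K;u,v)$ with respect to a non-negative measure with support $A$.
\end{proof}

The choice $v=-u$ gives the dimension.

\begin{proof}[Proof of Theorem \ref{t:dim}]
The equality $\delta(L;u,-u)=0$ says that $u$ is orthogonal to $L-L$. By Lemma \ref{l:key}, a vector is therefore orthogonal to $\dck-\dck$ if and only if it is orthogonal to $\alpha E$ for all $\alpha\in A$. Since $A$ spans $\C$ over $\R$, we get
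\[
\lin(\dck-\dck)=\sum_{\alpha\in A}\alpha E=E+iE.
\]
This space has dimension $2l-\dim_\R(E\cap iE)=2l-2a$.
\end{proof}

For polytopes, we choose $u$ and $v$ in the same normal cone.

\begin{proposition}\label{p:edges}
Suppose that $P=\dck$ is a polytope, and let $\alpha\in A$. Then
\begin{enumerate}[i)]
\item $\alpha K$ is a polytope with at most as many vertices as $P$;
\item every edge of $\alpha K$ is parallel to an edge of $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a vertex $p$ of $P$, let $N_p=\{u\in W:F(P,u)=\{p\}\}$. This is a non-empty open convex cone on which $h(P,\cdot)=\langle p,\cdot\rangle$. If $u$ lies in none of the cones $N_p$, then $F(P,u)$ contains an edge of $P$, and $u$ is orthogonal to that edge. In particular, the union of the $N_p$ is dense in $W$. Put $L=\alpha K$.

i) Given $u,v\in N_p$, choose $\varepsilon>0$ with $u-\varepsilon v\in N_p$. Then $\delta(P;u-\varepsilon v,\varepsilon v)=0$. By Lemma \ref{l:key} the same holds for $L$, and \eqref{e:face} gives $F(L,u)\subset F(L,v)$. Thus $F(L,u)$ is the same set for all $u\in N_p$. The difference of two of its points is orthogonal to the open set $N_p$, so it consists of a single point $x_p$. The support functions of $L$ and of $\conv\{x_p:p\text{ a vertex of }P\}$ now agree on a dense set, and the two bodies coincide.

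ii) Let $[x,y]$ be an edge of $L$. The vectors $u$ with $F(L,u)=[x,y]$ form a non-empty relatively open subset $U$ of the hyperplane $(y-x)^\perp$. We have just seen that $F(L,u)$ is a point for $u\in N_p$, so $U$ meets no $N_p$. Hence $U$ is covered by the finitely many hyperplanes orthogonal to the edges of $P$. One of them must then equal $(y-x)^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pol}]
If $C$ and $K$ are polytopes, then $A$ is finite and
\[
\dck=\sum_{\alpha\in A}\Sa(C,\{\alpha\})\,\alpha K
\]
is a polytope.

Conversely, let $\dck$ be a polytope. As $C$ is not a point, $A\neq\emptyset$, so $K$ is a polytope by Proposition \ref{p:edges}\,i). As $K$ is not a point, it has an edge $[x,y]$. By Proposition \ref{p:edges}\,ii), for each $\alpha\in A$ the vector $\alpha(y-x)$ is parallel to an edge of $\dck$. A given edge determines such an $\alpha\in S^1$ up to sign. Hence $A$ is finite, and $C$ is a polytope.
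\end{proof}

\begin{remark}
The proof is quantitative. If the polytope $\dck$ is not a point and has $r$ vertices and $s$ edge directions, then $K$ has at most $r$ vertices and $C$ has at most $2s$ edges.
\end{remark}

\section{The multipliers of $\D_C$}\label{s:mult}

For integers $k,l\geq0$, let $\hH_{k,l}$ be the space of restrictions to $S^{2m-1}$ of harmonic polynomials that are homogeneous of degree $k$ in $z$ and of degree $l$ in $\overline z$. By definition,
\begin{equation}\label{e:char}
Y(\alpha u)=\alpha^{k-l}Y(u),\qquad Y\in\hH_{k,l},\ \alpha\in S^1.
\end{equation}
Let $\sigma$ be the spherical Lebesgue measure. The space $L^2(S^{2m-1},\sigma)$ is the orthogonal direct sum of the spaces $\hH_{k,l}$ (see \cite[Section 12.2]{rudin}), and $\pi_{k,l}$ denotes the orthogonal projection onto $\hH_{k,l}$.

For a continuous function $f$ on $S^{2m-1}$, put
\[
T_Cf(u)=\int_{S^1}f(\overline\alpha u)\,d\Sa(C,\alpha).
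\]
Since $h(\alpha K,u)=h(K,\overline\alpha u)$, we have $T_Ch_K=h_{\dck}$.

\begin{theorem}[{\cite[Section 5]{AS}}]\label{t:mult}
For every continuous $f$ and all $k,l\geq0$,
\[
\pi_{k,l}(T_Cf)=\lambda_{k-l}(C)\,\pi_{k,l}f.
\]
\end{theorem}

\begin{proof}
Let $Y\in\hH_{k,l}$. Fubini's theorem, the substitution $u\mapsto\alpha u$ and \eqref{e:char} give
\[
\int_{S^{2m-1}}(T_Cf)\,\overline Y\,d\sigma
=\int_{S^1}\int_{S^{2m-1}}f(u)\,\overline{Y(\alpha u)}\,d\sigma(u)\,d\Sa(C,\alpha)
=\lambda_{k-l}(C)\int_{S^{2m-1}}f\,\overline Y\,d\sigma.\qedhere
\]
\end{proof}

\section{Triangles and balls as complex difference bodies}\label{s:image}

\begin{proof}[Proof of Corollary \ref{c:onto}]
If $C$ is a segment, then $K$ and $-K$ have the same image, so the map is not injective. To see that it is not surjective, we show that a triangle $P=\dck$ must be equilateral.

If $C$ or $K$ had dimension at most one, then $P$ would be centrally symmetric. So $C$ has interior points and, by Proposition \ref{p:edges}, for every $\alpha\in A$ the body $\alpha K$ is a triangle with the same three edge directions as $P$. Choose $\alpha,\alpha'\in A$ with $\alpha'/\alpha\notin\R$. Multiplication by $\alpha'/\alpha$ is an isometry which permutes these three directions and fixes none of them, so it permutes them cyclically. The three angles of $P$ therefore have the same sine, and $P$ is equilateral by the law of sines.
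\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ball}]
A body $L$ is a ball if and only if $h_L$ is the sum of a constant and a real linear function, that is, if and only if $\pi_{k,l}h_L=0$ whenever $k+l\geq2$. By Theorem \ref{t:mult}, for $L=\dck$ this means that $\lambda_{k-l}(C)\,\pi_{k,l}h_K=0$ whenever $k+l\geq2$. For $k+l=1$ this equation always holds, because $\lambda_{\pm1}(C)=0$ by \eqref{e:bary}.
\end{proof}

\begin{remark}
In \cite{AS}, Corollary \ref{c:ball} is phrased with the Fourier coefficients of $h_C$ in place of the numbers \eqref{e:lambda}. The classical identity $\Sa(C,\cdot)=h_C+h_C''$ gives
\[
\lambda_j(C)=(1-j^2)\int_0^{2\pi}e^{-ij\theta}h(C,e^{i\theta})\,d\theta .
\]
The integral vanishes for $j=\pm1$ when the Steiner point of $C$ is the origin. So the two formulations agree under this normalization, which does not affect $\D_C$. The normalization is needed for the formulation with $h_C$, as two discs $C,K\subset\C$ not centered at the origin show.
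\end{remark}

\end{document}
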